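\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mt}{\widetilde M}

\begin{document}
\title{Diffusion of strongly pushed stochastic fronts: the non-perturbative correction without a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shot noise makes a reaction front diffuse around its mean position. For strongly pushed fronts the diffusion constant is $D_f\simeq A_\infty/N$, where $N\gg1$ is the number of particles in the core of the front. Khain, Meerson and Sasorov estimated the non-perturbative correction to this law by means of a cutoff with an adjustable constant. Here we calculate the correction with no cutoff and no free parameter. Let $\lambda$ be the rescaled decay rate of the front and $\alpha=\lambda^2$. For $2<\alpha<3$ we obtain $D_f\simeq A_\infty/N-BN^{1-\alpha}$ and determine $B$. The exponent differs from the cutoff prediction. At the transition to weakly pushed fronts we find $D_f\propto\ln(N/N_*)/N$, with twice the previously predicted coefficient, and we determine $N_*$. For reacting lattice gases these results follow from an asymptotic expansion. For a related $N$-particle pushed front we prove the two-term formula, including its amplitude. We also trace the long non-diffusive transient of pushed fronts to Gumbel fluctuations of the rightmost particle, and calculate its size.
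\end{abstract}
\maketitle

\section{Introduction}

The position of a reaction front made of discrete particles performs, at long times, a random walk around its mean \cite{vS,Panja}. The dependence of its diffusion constant $D_f$ on the number $N$ of particles in the core is set by the type of the front. A front invading a metastable state has $D_f\simeq A_\infty/N$, with $A_\infty$ given by weak-noise perturbation theory \cite{MSK}. A pulled front has $D_f\sim\ln^{-3}N$, because rare particles run ahead and found large families \cite{BDMM}.

Pushed fronts invading an unstable state lie between these extremes. In units where the branching rate and the particle diffusivity equal $1$, their density decays as $e^{-\lambda\xi}$ with $\alpha\equiv\lambda^2>1$. Birzu \textit{et al.} \cite{Birzu} found that the $1/N$ law holds for $\alpha>2$ (strongly pushed fronts). For $1<\alpha<2$ (weakly pushed fronts) they obtained $D_f\sim N^{1-\alpha}$ from a cutoff at the rescaled density $N^{-\alpha}$, and supported this by simulations. Tourniaire \cite{Tourniaire} analyzed the latter regime rigorously in a branching model without interactions. Recently Etheridge \textit{et al.} \cite{EFHP} proved the leading-order Brownian limit of strongly pushed fronts with Wright--Fisher noise.

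The next order was addressed by Khain, Meerson and Sasorov (KMS) \cite{KMS}. They truncated the perturbative integrals where the mean number of particles is of order one. This gave a correction to $D_f$ proportional to $N^{-1-\nu}$, where $\nu=1-2/\alpha$, with an amplitude that had to be fitted, and a $\ln N/N$ law at $\alpha=2$. KMS also discovered a non-diffusive transient, whose duration they estimated to scale as $N$.

In this paper we replace the cutoff by a calculation. Our main result is
\begin{equation}\label{main}
D_f=\frac{A_\infty}{N}-\frac{B+o(1)}{N^{\alpha-1}},\qquad
B=\frac{\pi\lambda\,H_{\alpha-1}K_\alpha}{\sin\pi\alpha}\,U_0\kappa^\alpha ,\qquad 2<\alpha<3 .
\end{equation}
Here $H_{\alpha-1}=\Gamma'(\alpha)/\Gamma(\alpha)+\gamma_E$ is the harmonic number, and $\gamma_E$ is Euler's constant. The model enters through two amplitudes of the deterministic front, $U_0$ and $\kappa$. The function $K_\alpha$, defined in Eq.~(\ref{K}), is a property of free branching Brownian motion (BBM). Since $\alpha-1>1+\nu$, there is no $N^{-1-\nu}$ term. The exponent in Eq.~(\ref{main}) continues that of Ref.~\cite{Birzu}. It could be guessed from their cutoff, as could the coefficient of $\ln N/N$ at $\alpha=2$. A cutoff, however, cannot give $B$ or the constant under the logarithm.

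Our method is to multiply the weight of each particle by the eventual weight of its free family. The noise of the leading edge then drops out identically, and only averages over the core remain. The ingredients are the multiplicative martingales of BBM \cite{McKean,Neveu} and an integral representation of the logarithm familiar from random energy models, where non-integer finite-size corrections also arise \cite{REM}. A nonlinear backward equation was used in place of a cutoff, for specially tuned models, by Hallatschek \cite{Hallatschek}.

Section \ref{theory} derives Eq.~(\ref{main}) and its limit at the transition, and Sec.~\ref{transient} treats the transient. These two sections are asymptotic derivations, not mathematical proofs: they assume that weak-noise theory holds in the core of the front. Section \ref{model} proves Eq.~(\ref{main}), with no such assumption, for a particular interacting particle system. Section \ref{summary} discusses the results.

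\section{Theory}\label{theory}

\subsection{Model and governing equations}

We use the reacting lattice gas of Ref.~\cite{KMS} in the same continuum limit. Particles diffuse with unit diffusivity and branch, $A\to2A$, at unit rate. Their density is $Nu$. Higher-order on-site reactions create and remove single particles at rates $Nr_\pm(u)$ per unit length, where $r_\pm=O(u^2)$. Powers of $u$ stand for factorial products, so an isolated particle does not react with itself. Let
\[
f=u+r_+-r_-,\qquad g=u+r_++r_- .
\]
The deterministic pushed front obeys
\begin{equation}\label{U}
U''+c_0U'+f(U)=0,\qquad U(\xi\to\infty)\simeq U_0e^{-\lambda\xi},\qquad c_0=\lambda+\mu,\qquad \mu\equiv1/\lambda .
\end{equation}
Particle positions $x_i$ are measured in the frame moving with velocity $c_0$. Note that $\alpha\mu=\lambda$ and $\nu=1-2\mu^2$.

The adjoint zero mode of the linearized problem is
\[
\phi=-\frac{U'e^{c_0\xi}}{J_3},\qquad J_3=\int U'^2e^{c_0\xi}d\xi ,
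\]
so that $\int\phi U'd\xi=-1$. Ahead of the front
\begin{equation}\label{kappa}
\mu\phi=\kappa e^{\mu\xi}\left[1+O(e^{-\lambda\xi})\right],\qquad \kappa=U_0/J_3 .
\end{equation}
The perturbative coefficient \cite{MSK}, finite for $\alpha>2$, is
\begin{equation}\label{A}
A_\infty=\int\left[\tfrac12g(U)\phi^2+U\phi'^2\right]d\xi .
\end{equation}

\subsection{The weight of a free family}

For a free BBM started from one particle at the origin, $\sum_ie^{\mu x_i(t)}$ is a martingale. For $\alpha>1$ it converges to a positive random variable $W$ with $\E W=1$, and for $\alpha>2$ the variance $\sigma^2$ of $W$ is finite. The function $\Phi(y)=\E e^{-yW}$ solves the Fisher traveling wave equation in the form \cite{McKean,Neveu,DS}
\begin{equation}\label{Phi}
\mu^2y^2\Phi''-y\Phi'+\Phi^2-\Phi=0 .
\end{equation}
Linearization at $\Phi=0$ shows that $\Phi$ decays as a power of $y$. Hence $\E W^{-s}<\infty$ for small $s>0$.

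With $v=1-\Phi$ and $\theta=y\,d/dy$, Eq.~(\ref{Phi}) reads $(\theta-1)(\theta-\alpha)v=\alpha v^2$. Its right-hand side is $\alpha y^2+O(y^3)$. For $2<\alpha<3$, variation of constants therefore gives
\begin{equation}\label{exp}
\Phi=1-y+\frac{1+\sigma^2}{2}y^2-by^\alpha+O(y^3),\qquad \sigma^2=\frac{\alpha+2}{\alpha-2}=\frac{1+2\mu^2}{\nu},
\end{equation}
and this expansion can be differentiated twice. To find $b$, we integrate $[y^{-\alpha}(\theta-1)v]'=\alpha y^{-1-\alpha}v^2$ from $y$ to infinity and let $y\to0$:
\begin{equation}\label{b}
b=\frac{\alpha}{\alpha-1}\int_0^\infty\frac{y^2-v^2}{y^{1+\alpha}}\,dy=\frac{\Gamma(1-\alpha)}{\alpha-1}K_\alpha ,
\end{equation}
where
\begin{equation}\label{K}
K_\alpha=\E\left[(W+W')^\alpha-W^\alpha-W'^\alpha\right]
\end{equation}
and $W'$ is an independent copy of $W$. The second equality in Eq.~(\ref{b}) follows from $v^2=\E(1-e^{-yW})(1-e^{-yW'})$. Thus $K_\alpha$ is a single integral over the Fisher wave. The term $y^\alpha$ reflects the known tail \cite{tail}
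\begin{equation}\label{tail}
\text{Prob}(W>z)\simeq\frac{K_\alpha}{\alpha-1}\,z^{-\alpha}.
\end{equation}

\subsection{The diffusion constant}

\subsubsection{An almost conserved weight}

Write $u=U(\xi)+\delta u$ with $\xi=x-Y$. The core position $Y$ is fixed by $\int\chi\,\delta u\,d\xi=0$, where $\chi$ is smooth, has compact support, and satisfies $\int\chi U'd\xi\ne0$. Define the weight of the front by
\begin{equation}\label{M}
M=e^{\mu Y}\Big(1+\mu\int\phi\,\delta u\,d\xi\Big).
\end{equation}
Without noise,
\[
\partial_t\delta u=\left[\partial_\xi^2+c_0\partial_\xi+f'(U)\right]\delta u+\dot Y(U'+\delta u')+\mathcal N ,
\]
where $\mathcal N=f(U+\delta u)-f(U)-f'(U)\delta u$. Multiplying by $\phi$ and integrating, we obtain the exact relation
\begin{equation}\label{Q}
\dot M=\mu e^{\mu Y}Q,\qquad Q=\int\phi\,\mathcal N\,d\xi-\dot Y\int(\phi'-\mu\phi)\,\delta u\,d\xi .
\end{equation}
The quantity $Q$ is quadratic in $\delta u$. Moreover, it does not feel a dilute group of particles far ahead, however large the weight of that group. Indeed, $\mathcal N$ requires particle encounters, and $\phi'-\mu\phi$ decays as $e^{-(\lambda-\mu)\xi}$.

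By Eq.~(\ref{kappa}), $M=R+\sum_iw_i$, where $w_i=\kappa e^{\mu x_i}/N$. The response of the remainder $R$ to one particle also decays as $e^{-(\lambda-\mu)\xi}$.

\subsubsection{Eliminating the leading edge}

We attach independent copies $W_i$ of $W$ to the particles and set
\begin{equation}\label{dress}
\Mt=R+\sum_iw_iW_i,\qquad \Theta=\E\ln\Mt,\qquad G_q=\E e^{-q\Mt}=e^{-qR}\prod_i\Phi(qw_i).
\end{equation}
Here $\E$ averages over the $W_i$ only, and $\langle\cdots\rangle$ will denote averages over the dynamics. (The remainder $R$ can be negative. But $\Mt\le0$ requires $O(N)$ of the $W_i$ to be atypically small, and we neglect this exponentially rare event.) The difference $\lambda\Theta-Y$ is translation invariant and hence stationary. We can therefore use $\lambda\Theta$ as the front position.

Let $L$ be the generator of the process. Then $\Theta$ is the sum of $\int d\,dt$, with drift $d=L\Theta$, and a martingale with variance rate $V=\langle L\Theta^2-2\Theta L\Theta\rangle$. The quantity $\E\ln^2\Mt-\Theta^2$ is also stationary, so $L\Theta^2$ can be replaced by $L\,\E\ln^2\Mt$ in $V$. The identities
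\[
\ln m=\int_0^\infty(e^{-q}-e^{-qm})\frac{dq}{q},\qquad
\ln^2m=2\int_0^\infty(e^{-qm}-e^{-q})(\ln q+\gamma_E)\frac{dq}{q}
\]
now give
\begin{equation}\label{dV}
d=-\int_0^\infty LG_q\frac{dq}{q},\qquad
V=2\Big\langle\int_0^\infty(\ln q+\gamma_E+\Theta)\,LG_q\frac{dq}{q}\Big\rangle .
\end{equation}
Both integrals are translation invariant, and we evaluate them at $Y=0$.

By Eq.~(\ref{Phi}), diffusion and branching together annihilate $\prod_i\Phi(qw_i)$. Every term of $LG_q$ therefore contains either $r_\pm$ or a response of $R$. Both are confined to the core, where $w_i=O(1/N)$ and Eq.~(\ref{exp}) applies. We can thus calculate $LG_q$ from
\[
\ln G_q=-qM+\sum_i\left[\tfrac12\sigma^2(qw_i)^2-b(qw_i)^\alpha+\dots\right]
\]
and from
\[
L\sum_iw_i^n=\mu^2(n-1)(n-\alpha)\sum_iw_i^n+\frac{\kappa^n}{N^{n-1}}\int(r_+-r_-)e^{n\mu\xi}d\xi .
\]
The result is
\begin{equation}\label{LG}
\frac{LG_q}{G_q}=-\mu Qq+\frac{a_1q+a_2q^2}{N}-\frac{b\,a_\alpha q^\alpha}{N^{\alpha-1}}+O(N^{-2}).
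\end{equation}
The coefficient $a_1$ comes from the noise-induced drift of $M$ and will drop out. Up to core terms of order $\delta u$,
\begin{align}
a_2&=\int\left\{\mu^2\left[\tfrac12g(u)\phi^2+u\phi'^2\right]+\tfrac12\sigma^2\kappa^2(r_+-r_--\nu u)e^{2\mu\xi}\right\}d\xi ,\label{a2}\\
a_\alpha&=\kappa^\alpha\int(r_+-r_-)e^{\lambda\xi}d\xi .\label{aa}
\end{align}
At large $\xi$ the integrand of Eq.~(\ref{a2}) reduces to $\frac12\kappa^2ue^{2\mu\xi}(1+2\mu^2-\sigma^2\nu)$, which vanishes by Eq.~(\ref{exp}). The slowly decaying tail that was truncated in Ref.~\cite{KMS} thus cancels particle by particle.

We may now put $u=U$. By Eq.~(\ref{U}), $r_+-r_-=-(U''+c_0U'+U)$. Integration by parts shows that the second term of Eq.~(\ref{a2}) integrates to zero, so $a_2=\mu^2A_\infty$. The integrand of Eq.~(\ref{aa}) is the derivative of $-e^{\lambda\xi}(U'+\mu U)$, so $a_\alpha=(\lambda-\mu)U_0\kappa^\alpha$.

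Leaving the $Q$ term aside for the moment, we insert Eq.~(\ref{LG}) into Eq.~(\ref{dV}) with $G_q\simeq e^{-q}$ and $\Theta\simeq0$. We use
\begin{equation}\label{Hint}
\int_0^\infty q^{n-1}e^{-q}(\ln q+\gamma_E)\,dq=\Gamma(n)H_{n-1},\qquad H_0=0,\quad H_1=1 ,
\end{equation}
and obtain
\[
D_f\simeq\frac{\alpha V}{2}=\frac{A_\infty}{N}-b\,\Gamma(\alpha+1)H_{\alpha-1}(\lambda-\mu)U_0\kappa^\alpha N^{1-\alpha}.
\]
This is Eq.~(\ref{main}), by Eq.~(\ref{b}) and the relations $\lambda-\mu=\mu(\alpha-1)$ and $\Gamma(1+\alpha)\Gamma(1-\alpha)=\pi\alpha/\sin\pi\alpha$.

\subsubsection{Neglected terms}

In weak-noise theory the core deviation $\delta u$, $G_q-e^{-q}$ and $\Theta$ (at $Y=0$) have means and variances $O(1/N)$. For the last two this uses $\langle\sum_iw_i^2\rangle=O(1/N)$, which holds for $\alpha>2$. Dropping them changes $D_f$ by $O(N^{-2})$. The same is true of the fluctuations that the coefficients $a_n$ induce in $d$.

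There remains $Q$. For typical fluctuations $Q=O(1/N)$. Its correlation with the front displacement is a third moment of nearly Gaussian variables, and so is $O(N^{-2})$.

Rare large families need a separate estimate. By Eq.~(\ref{tail}), families of weight $z$, relative to the front, arise at a rate $\sim N^{1-\alpha}z^{-1-\alpha}dz$. Such a family descends from a particle that reached a distance $\ell\simeq\lambda\ln(Nz)$. Ahead of the front $e^{\mu\xi}\delta u$ obeys a diffusion equation with drift $-(\lambda-\mu)$. The weight therefore arrives at the core spread over a time $\sim\sqrt\ell$. For $z\lesssim1$ the core is perturbed by $\delta u\sim z/\sqrt\ell$, so $\int Q\,dt\sim z^2/\sqrt\ell$, while the front is displaced by $\sim z$. For $z\gg1$ the displacement grows only as $\lambda\ln z$, by Eq.~(\ref{M}). The contribution to $D_f$ is thus of order
\[
N^{1-\alpha}\int^{1}\frac{z^{2-\alpha}}{\sqrt\ell}\,dz\sim\frac{N^{1-\alpha}}{\sqrt{\ln N}} .
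\]
The $o(1)$ in Eq.~(\ref{main}) is accordingly estimated as $O(\ln^{-1/2}N)$.

For $\alpha>3$ the $y^\alpha$ term of $\Phi$ is smaller than the cubic one, and the correction to $A_\infty/N$ is $O(N^{-2})$.

\subsection{The three-reaction model}

For the reactions $A\to2A$ and $2A\rightleftarrows3A$ one has $r_+=2u^2/\gamma$, $r_-=u^3/\gamma$ and $U=U_0/(1+e^{\lambda\xi})$ \cite{KMS}. In terms of $\alpha$, $\gamma=8\alpha/(2\alpha-1)^2$ and $U_0=4\alpha/(2\alpha-1)$. The range $2<\alpha<3$ is $24/25<\gamma<16/9$. In the variable $e^{\lambda\xi}$ all the integrals are beta functions:
\begin{align}
J_3&=\tfrac16\lambda U_0^2\,\Gamma(3+1/\alpha)\,\Gamma(1-1/\alpha),\nonumber\\
A_\infty&=\lambda U_0\kappa^2\,\frac{\Gamma(5-\nu)\Gamma(\nu)}{24}\left[\frac12+\frac1\alpha+\frac{(2\alpha+7)\nu}{10}+\frac{\alpha\nu(1+\nu)}{6}\right].\label{Aexp}
\end{align}

\subsubsection{$\gamma=3/2$}

Here $\alpha\simeq2.2208$, and Eq.~(\ref{Aexp}) reproduces the value $A_\infty\simeq3.293$ of Ref.~\cite{KMS}. Equation (\ref{main}) gives $B\simeq1.55K_\alpha$.

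Four values of $K_\alpha$ are elementary. The moments of $W$, read off Eq.~(\ref{Phi}), give $K_2=2$, $K_3=36$ and $K_4=480$. The exact wave $v=y/(1+\sqrt y)^2$ \cite{AZ} gives $K_{3/2}=1/(2\sqrt\pi)$. For a rough estimate we interpolate $\ln[K_\alpha/(\alpha-1)^2]$ by a cubic through these points. Then $K_{2.2208}\approx4.0$, and
\begin{equation}\label{num}
ND_f\approx3.293-6.2\,N^{-0.2208}.
\end{equation}
The corresponding exponent in Ref.~\cite{KMS} is $0.0994$.

\subsubsection{The strong-weak transition}

As $\delta=\alpha-2\to0$, the poles of $\sigma^2/2$ and $b$ cancel in Eq.~(\ref{exp}). The derivation therefore extends to $\alpha=2$, where the $O(N^{-2})$ errors only acquire logarithms. Equations (\ref{Aexp}) and (\ref{main}) give
\begin{align*}
A_\infty&=\frac{2\lambda U_0\kappa^2}{\delta}\Big[1-\frac{3\delta}{40}+\dots\Big],\\
B&=\frac{2\lambda U_0\kappa^2}{\delta}\Big[1+\delta\Big(\frac{\pi^2}{6}-1+\frac{K_2'}{2}+\ln\kappa\Big)+\dots\Big],
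\end{align*}
where $K_2'=dK_\alpha/d\alpha$ at $\alpha=2$. The two residues agree, which is a check on $B$. At the transition $U_0=8/3$ and $\kappa=3\sqrt2/(5\pi)$, so
\begin{equation}\label{crit}
D_f=\frac{96\sqrt2}{25\pi^2}\,\frac{\ln(N/N_*)+o(1)}{N},\qquad
\ln N_*=\frac{\pi^2}{6}-\frac{37}{40}+\frac{K_2'}{2}+\ln\frac{3\sqrt2}{5\pi}.
\end{equation}
The prefactor is twice that of Ref.~\cite{KMS}. The same interpolation gives $N_*\approx15$.

\section{The rightmost particle and the long transient}\label{transient}

KMS measured the apparent diffusion constant $D_*=\text{Var}(\Delta X)/(2\Delta t)$ from the displacement $\Delta X$ of the rightmost particle. A second product martingale gives the statistics of this particle.

Let $h(t,y)$ be the probability that a free family, started at the origin, has a member beyond $y$ at time $t$. Diffusion and branching conserve the mean of $\prod_i[1-h(t_0-t,y-x_i(t))]$. At $t=t_0$ this product is the indicator of $x_{\max}<y$. For $t_0-t\gg\ln N$ it is close to $1$, because free families spread with velocity $2<c_0$. The core hardly moves in such a time, and we put $Y=0$. Only the higher-order reactions change the mean of the product, and for $y\simeq\mu\ln N$ they act where $h=O(1/N)$. Hence
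\[
-\ln\text{Prob}(x_{\max}<y)\simeq N\int d\xi\,[f(U)-U]\int_0^\infty h(t,y-\xi)\,dt .
\]
For large $t$ and $c_0+y/t>2$, $h$ equals $t^{-1/2}\exp[t-(y+c_0t)^2/4t]$ times a function of $y/t$ \cite{CR}. The time integral has a saddle point at $t=(y-\xi)/(\lambda-\mu)$ and is proportional to $e^{-\lambda(y-\xi)}$. The remaining integral is that of Eq.~(\ref{aa}). We obtain the Gumbel law
\begin{equation}\label{gumbel}
\text{Prob}(x_{\max}-Y<y)\simeq\exp\left(-\text{const}\cdot Ne^{-\lambda y}\right),
\end{equation}
whose variance is $\pi^2/(6\lambda^2)$.

For two observation times, $h$ is replaced by the probability of violating at least one of two such constraints. A family that violates the first is unlikely to violate the second when $\Delta t\gg1$, again because $2<c_0$. The probabilities then add, and the two offsets $x_{\max}-Y$ are independent. They also decouple from the core, since the weight of the rightmost particle is only $\sim N^{1/\alpha-1}$. Therefore
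\begin{equation}\label{Dstar}
D_*\simeq D_f+\frac{\pi^2}{6\lambda^2\Delta t},\qquad \Delta t\gg1,\quad N\gg1 .
\end{equation}
The two terms are equal at $\Delta t=\tau_N\simeq\pi^2N/(6\lambda^2A_\infty)$, which supplies the coefficient in the scaling $\tau_N\sim N$ of Ref.~\cite{KMS}. The second term is absent if one tracks the core. A similar contrast between the leading particles and the core was observed in simulations of the Huxley--Zel'dovich front \cite{KMS26}.

\section{A rigorously solvable pushed front}\label{model}

\subsection{General}

Consider $N$ Brownian particles, each branching at unit rate. The offspring of particle $i$ at once coalesces with a uniformly chosen particle $j\ne i$, and the product is placed at $\lambda\ln(e^{\mu x_i}+e^{\mu x_j})$. When two distant particles coalesce, the rear one simply disappears, so the leading edge is a BBM. This is a softened version of the model of Ref.~\cite{GJM}, and a finite-population version of the recursion of Ref.~\cite{DS}.

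Put $w_i=e^{\mu x_i}$ in the moving frame, and $\varepsilon=1/(N-1)$. The generator consists of $\sum_i(\mu^2w_i^2\partial_i^2-w_i\partial_i)$ and of the jumps $w_j\to w_j+w_i$, at rate $\varepsilon$ for each ordered pair. Let
\[
M=\sum_iw_i,\qquad p_i=w_i/M,\qquad S=\sum_ip_i^2\ge1/N .
\]
The front position $X=c_0t+\lambda\ln(M/N)$ always lies within $\lambda\ln N$ of the rightmost particle. The shape $p$ is a Feller process on a compact simplex, so it has a steady state.

\begin{theorem}
Let $2<\alpha<3$. For large $N$ the steady state is unique, the limit $D_f=\lim_{t\to\infty}\mathrm{Var}[X(t)-X(0)]/(2t)$ exists in it, and
\begin{equation}\label{thm}
D_f=\frac{\alpha(\alpha+2)}{(\alpha-2)N}-\frac{\pi\alpha H_{\alpha-1}K_\alpha^2}{(\alpha-1)\sin\pi\alpha}\,N^{1-\alpha}+o(N^{1-\alpha}).
\end{equation}
\end{theorem}

\subsection{Proof}

We use Eq.~(\ref{dress}) with $R=0$. Equations (\ref{dV}) are then exact, and we evaluate them at $M=1$. The function $\Theta-\ln M$ is bounded, so $X$ and $\lambda\Theta$ have the same diffusion constant. Equation (\ref{Phi}) gives
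\begin{equation}\label{exact}
LG_q=\varepsilon\sum_{i\ne j}\frac{G_q}{\Phi(qp_j)}\,\mathcal C(qp_i,qp_j),\qquad
\mathcal C(y,y')=\Phi(y+y')-\Phi(y)\Phi(y').
\end{equation}
Fix $0<\zeta<(3-\alpha)/10$. Positive constants $C$ and $c$ depend only on $\alpha$ and $\zeta$.

\emph{Step 1: the weights are spread out.} Since $\sum_ip_i^3\ge S^2$, the diffusive part of $LS$ is
\[
\mu^2\Big(2S-8\sum_ip_i^3+6S^2\Big)\le2\mu^2S(1-S)\le\frac{2\mu^2S}{1+S}.
\]
A jump changes $S$ by
\[
\Delta S=\frac{2p_ip_j}{(1+p_i)^2}+\frac{p_i(p_i-S)}{(1+p_i)^2}-\frac{Sp_i}{1+p_i}\ \ge\ -2p_iS .
\]
We sum over the jumps with their rates. The first term gives at most $2\varepsilon$. The second gives at most $\sum_ip_i(p_i-S)/(1+S)^2=0$. The third gives at most $-S/(1+S)$, by Jensen's inequality. Thus
\begin{equation}\label{S}
LS\le-\nu S/2+2\varepsilon,\qquad\text{and}\quad\langle S\rangle\le C/N\quad\text{in a steady state}.
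\end{equation}

Next consider $M^{-\eta}(1+S)$ with $0<\eta<1$. We have $M^\eta LM^{-\eta}\le\eta(1+\eta)(\mu^2+\frac12)S$. In units of $M^{-\eta}$, the diffusive cross term is $-4\mu^2\eta(\sum_ip_i^3-S^2)\le0$, and the jump cross term is at most $2\eta S^2$. For small $\eta$, independent of $N$, Eq.~(\ref{S}) then yields $L[M^{-\eta}(1+S)]\le2\varepsilon M^{-\eta}$. Hence, for any initial state with $M(0)=1$,
\begin{equation}\label{neg}
\langle M(t)^{-\eta}\rangle\le2e^{2\varepsilon t}.
\end{equation}

\emph{Step 2: loss of memory.} Drive two copies $w,w'$, with $M(0)=M'(0)=1$, by the same noise. Put
\[
\omega_{ij}=w_iw_j'-w_jw_i',\qquad z_i=\sum_j\omega_{ij}=MM'(p_i-p_i'),\qquad
\Omega=\sum_{i,j}\omega_{ij}^2,\qquad Z=\sum_iz_i^2 .
\]
Diffusion contributes $(4\mu^2-4)\Omega$ to $L\Omega$ and $(2\mu^2-4)Z+2\mu^2\Omega$ to $LZ$. The jump $w_j\to w_j+w_i$ adds $\omega_{ik}$ to $\omega_{jk}=-\omega_{kj}$ for $k\ne j$. It adds $\omega_{ki}+z_i\delta_{kj}$ to $z_k$. Summing, with $\sum_iz_i=0$, we get
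\[
L\Omega=-(2\nu+6\varepsilon)\Omega+4\varepsilon Z,\qquad LZ=-(\nu+4\varepsilon)Z+(1+2\mu^2)\Omega .
\]
For large $N$ this implies $L(Z+2\Omega/\nu)\le-\frac\nu2(Z+2\Omega/\nu)$, so $\langle Z(t)\rangle\le Ce^{-\nu t/2}$. With $s=\eta/4$, H\"older's inequality and Eq.~(\ref{neg}) give
\[
\langle\|p(t)-p'(t)\|_2^s\rangle\le\langle Z\rangle^{s/2}\langle M^{-\eta}\rangle^{1/4}\langle M'^{-\eta}\rangle^{1/4}\le Ce^{-ct}.
\]
The steady state is therefore unique, and hence symmetric under permutations.

By Eqs.~(\ref{dV}) and (\ref{exact}),
\[
d=\varepsilon\sum_{i\ne j}\E\left[\ln(\Mt+p_iW_j)-\ln(\Mt+p_iW')\right].
\]
We have $|\ln m-\ln m'|\le C|m-m'|^s(m^{-s}+m'^{-s})$, and $\E\Mt^{-2s}\le\E W^{-2s}<\infty$ for small $\eta$. The Cauchy--Schwarz inequality then gives $|d(p)-d(p')|\le CN^2\|p-p'\|_2^s$. So, from any initial state, the mean of $d$ at time $t$ is within $CN^2e^{-ct}$ of its steady value $\langle d\rangle$.

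It follows that $\int(d-\langle d\rangle)dt$ is a martingale with stationary increments plus a bounded term. Hence $D_f$ exists. Let $V_d$ be the variance rate of this integral, that is, twice the time integral of the autocovariance of $d$. Splitting the latter at $t=C\ln N$, we find
\begin{equation}\label{Vd}
V_d\le C\ln N\,\text{Var}\,d+N^{-10},\qquad |2D_f/\alpha-V|\le2\sqrt{VV_d}+V_d ,
\end{equation}
where the second bound is the Cauchy--Schwarz inequality.

\emph{Step 3: an expansion uniform in $p$.} The function $\mathcal C$ is the covariance of $e^{-yW}$ and $e^{-y'W}$, so $0\le\mathcal C\le\sigma^2yy'$. Also
\[
\mathcal C=\int_0^y\!\!\int_0^{y'}\Phi''(y_1+y_2)\,dy_1dy_2-v(y)v(y').
\]
Equation (\ref{exp}) therefore gives $\mathcal C=\sigma^2yy'-b\rho(y,y')+O[yy'(y+y')]$, where
\begin{equation}\label{rho}
0\le\rho(y,y')=(y+y')^\alpha-y^\alpha-y'^\alpha\le6yy'\left(y^{\alpha-2}+y'^{\alpha-2}\right).
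\end{equation}
This expansion holds for all $y,y'$, since for $y+y'\ge1$ each term obeys the error bound separately. Put $T=\sum_{i\ne j}\rho(p_i,p_j)$. By Jensen's inequality $T\le12S^{\alpha-2}$.

The variable $\Mt$ has mean $1$ and variance $\sigma^2S$, so $0\le G_q-e^{-q}\le\sigma^2q^2S/2$. In addition $0\le G_q/\Phi(qp_j)-G_q\le qp_j$. Substituting into Eq.~(\ref{exact}),
\begin{equation}\label{small}
LG_q=\frac{e^{-q}}{N}\left(\sigma^2q^2-bTq^\alpha\right)+O\left[(q^2+q^4)S/N\right].
\end{equation}

We use Eq.~(\ref{small}) for $q\le N^\zeta$. For larger $q$, note that
\[
\mathcal C\le\min\left[\sigma^2yy',\ v(y)\Phi(y'),\ v(y')\right]\le Cv(y)v(y')\Phi(y').
\]
Hence $0\le LG_q\le C\varepsilon G_q\Sigma^2$, where $\Sigma=\sum_iv(qp_i)$. We have $G_q\le e^{-\Sigma}$ and, by convexity, $G_q\le\Phi(q)$. Since $v(y)\ge cy/(1+y)$, Jensen's inequality gives $\Sigma\ge c/(q^{-1}+S)$. For $q>N^\zeta$ and $n=\lceil1/\zeta\rceil$ it follows that
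\[
G_q+NLG_q\le C\sqrt{\Phi(q)}\,(1+\Sigma^2)e^{-\Sigma/2}\le C\sqrt{\Phi(q)}\,(q^{-1}+S)^n\le CS\sqrt{\Phi(q)} .
\]
This is integrable against $(1+\ln q)\,dq/q$. Combining the two ranges, and using Eqs.~(\ref{Hint}) and (\ref{S}), we obtain $\Theta=O(N^{5\zeta}S)$ at $M=1$, and
\begin{align}
d&=\left[-\sigma^2+b\Gamma(\alpha)T+O(N^{5\zeta}S)\right]/N,\label{dexp}\\
V&=\frac2N\left[\sigma^2-b\Gamma(\alpha)H_{\alpha-1}\langle T\rangle\right]+O(N^{10\zeta-2}).\label{Vexp}
\end{align}

\emph{Step 4: the mean of $T$.} Start in the steady state with $M(0)=N$, and trace the contributions to $w_1(t)$ and $w_2(t)$ backward in time. Each line branches at unit rate, picking a random label. For fixed $t$, no label is repeated with probability $1-O(1/N)$. The two histories can thus be coupled to independent BBMs.

On that event $w_1(t)=\sum_km_kw_k(0)$, where $k$ runs over the leaves of the first BBM and $m_k$ are their weights. The same holds for $w_2(t)$. By symmetry and Eq.~(\ref{S}), the $w_k(0)$ have mean $1$, bounded variance and nonpositive covariances. Replacing them by $1$ causes a mean square error of at most $C\langle\sum_km_k^2\rangle=Ce^{-\nu t}$.

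Furthermore $M(t)/N\to1$ in probability, because the drift and the variance rate of $\ln M$ are $O(S)$. Letting $N\to\infty$ and then $t\to\infty$, we see that $(Np_1,Np_2)$ converges in distribution to $(W,W')$.

Now $N^{\alpha-2}\langle T\rangle=(1-1/N)\langle\rho(Np_1,Np_2)\rangle$. By Eq.~(\ref{rho}), the event $\max(Np_1,Np_2)>\Lambda$ contributes at most $24\Lambda^{\alpha-3}N^3\langle p_1^2p_2\rangle$. This is at most $C\Lambda^{\alpha-3}$, since $\langle p_1^2p_2\rangle\le\varepsilon\langle S\rangle/N$. The bound vanishes as $\Lambda\to\infty$, so
\begin{equation}\label{T}
\langle T\rangle=[K_\alpha+o(1)]\,N^{2-\alpha}.
\end{equation}

\emph{Step 5: conclusion.} By Eq.~(\ref{S}), $\langle T^2\rangle\le C\langle S^{2\alpha-4}\rangle\le C(N^{4-2\alpha}+N^{-1})$. Equation (\ref{dexp}) then gives $\text{Var}\,d\le C(N^{2-2\alpha}+N^{10\zeta-3})$. Since $V=O(1/N)$, Eq.~(\ref{Vd}) yields $D_f=\alpha V/2+o(N^{1-\alpha})$. Inserting Eqs.~(\ref{Vexp}), (\ref{T}) and (\ref{b}) proves Eq.~(\ref{thm}). \hfill$\square$

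\subsection{Solvable model vs.\ theory}

Step 4 shows that the deterministic profile of this model is the probability density of $\xi=\lambda\ln W$. By Eq.~(\ref{tail}) it has the steep tail $U_0e^{-\lambda\xi}$ of a pushed front, with $U_0=\lambda K_\alpha/(\alpha-1)$. A particle at $\xi$ has relative weight $e^{\mu\xi}/N$, so $\kappa=1$. With these values, the amplitude $B$ of Eq.~(\ref{main}) coincides with that of Eq.~(\ref{thm}).

The leading coefficient in Eq.~(\ref{thm}) equals $(1+\alpha/2)\int Ue^{2\mu\xi}d\xi$, and this integrand has the same tail as that of Eq.~(\ref{A}). Truncating it at $U\sim1/N$ would produce an $N^{-1-\nu}$ term. The theorem excludes such a term.

\section{Summary and Discussion}\label{summary}

We have determined the leading non-perturbative correction to the diffusion constant of a strongly pushed front, Eq.~(\ref{main}), and the behavior at the strong-weak transition, Eq.~(\ref{crit}). We have also found the size of the long transient, Eq.~(\ref{Dstar}). None of these formulas has an adjustable parameter. Equation (\ref{main}) is a theorem for the model of Sec.~\ref{model}. A proof for fronts with local reactions, or at the transition point, remains open.

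The reason why the cutoff at $U\sim1/N$ gives a different exponent is simple. Beyond that point particles are rarely present, but the front still responds to them linearly. Their contribution to the variance depends only on their mean density, and perturbation theory counts it correctly. Linearity fails only when one particle weighs as much as the entire front. This happens at $\xi\simeq\lambda\ln N$, which is $\alpha$ times farther ahead and is where Ref.~\cite{Birzu} placed the cutoff for weakly pushed fronts.

Close to the transition the asymptotic regime requires large $N$. At $\gamma=3/2$ and $N=50$, a value simulated in Ref.~\cite{KMS}, the second term of Eq.~(\ref{num}) is about $80\%$ of the first. Two terms are not enough there: they give $ND_f\approx0.7$, whereas the curve fitted to the simulations gives about $1.6$. We have not calculated the higher-order terms needed at such $N$. A numerical test of Eq.~(\ref{main}) calls for much larger $N$. It should either track the core of the front or subtract the second term of Eq.~(\ref{Dstar}).

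\end{document}
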